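# On the number of existential quantifiers over a finite graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sentences of the form "there are $R_1,\dots,R_k$ of a given kind such that $\varphi$", with $\varphi$ first order. We prove that on finite graphs $k+1$ unary functions say more than $k$, for every $k$. The same holds for permutations, linear orders, equivalence relations and sets, even if the shorter prefix may use built-in arithmetic. For quantification over the copies of an arbitrary relation we obtain a dichotomy.

## Annotated Content

§0 Introduction

> [We state the problem, recall what is known and give the results. Then we fix the notation.]

§1 Sensitive blocks

> [For a family of bounded depth circuits, at all but exponentially few inputs, the small sensitive blocks are controlled by one small common set and a few more cells per circuit. Hence few large sets split into pieces on which the circuits fully depend.]

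§2 Witnesses which cannot be shortened

> [We give a problem with witnesses of $m$ bits for which every verifier of bounded depth and polynomial size needs $\delta m$ bits. The constant $\delta$ does not depend on the verifier.]

§3 The hierarchy on graphs

> [We code words by graphs without enlarging the universe. A collapse at one level would then shorten witnesses by any constant factor, contradicting §2.]

§4 The quantifiers $\exists_R$

> [One copy of a relation carries a constant fraction of its information in a form that first order logic can read. So §3 applies to every $R$ with superpolynomially many copies.]

## §0 Introduction

We deal with the following problem.

> $(*)$ Fix a kind $K$ of relations, say unary functions. Consider the properties of finite graphs defined by sentences $(\exists R_1\in K)\cdots(\exists R_k\in K)\varphi$ with $\varphi$ first order. Does every increase of $k$ give new properties?

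With no restriction on the number and kind of the relations, such sentences define exactly NP, by Fagin [Fa74]. On the hierarchies inside this class see [Fa93]. For sets, and without built-in relations, Otto [Ot95] showed that the number of quantifiers gives a strict hierarchy. On words and on pictures, however, one set suffices [Th82], [Ma98].

For unary functions, Loescher [Lo97] showed that one is weaker than two. The parallel question for spectra is studied in [DFL98]. Durand, Lautemann and Schwentick [DLS98] compare functions, orders, equivalence relations and other kinds with each other. As far as we know, $(*)$ has been open for unary functions beyond the second level, and for sets with built-in arithmetic.

The difficulty is that a few functions already suffice to guess an order and arithmetic (see [GO04]). So one needs a lower bound for bounded depth circuits which may guess bits. Ajtai's bound for parity [Aj83] is of this type, but parity is too coarse for $(*)$. The parity of $N$ bits can be verified with $N/(\log N)^c$ guessed bits for every $c$, whereas we have to detect a constant factor.

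**0.1 Theorem.** *Let $K$ be one of the following kinds: sets, unary functions, permutations, linear orders, equivalence relations. Let $k\ge0$.*

1) *Some class of graphs is definable with $k+1$ existential $K$-quantifiers and no built-in relations, but not with $k$ such quantifiers, even using built-in $<,+,\times$.*
2) *If arbitrary built-in relations are allowed on both sides, then again some class of graphs is definable with $k+1$ such quantifiers but not with $k$.*

Now let $R=\langle R_n:n\ge1\rangle$, where $R_n$ is a relation of fixed arity on an $n$-element set. The quantifier $\exists_R$ ranges over the isomorphic copies of $R_n$, as in [Sh00].

**0.2 Theorem.** *Allow arbitrary built-in relations.*

1) *If $R_n$ has $n^{O(1)}$ copies, then $\exists_R$ adds nothing to first order logic.*
2) *Otherwise, for every $k$, some class of graphs is definable with $k+1$ quantifiers $\exists_R$ but not with $k$.*

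Both follow from 3.4, which also covers vocabularies of higher arity.

The lower bound is 2.2. We plant a solution in a random input and look at the first gate which depends on a moderate part of it. This step is taken from Rossman's bound for $k$-clique [Ro08], where the planted object has constant size. Our object has polynomial size, and the probability of noticing it must be exponentially small, at a rate independent of the circuit. So we repeat the step many times and estimate all the repetitions together. That is the purpose of §1.

$$*\qquad*\qquad*$$

**0.3 Convention.** 1) $[n]=\{0,\dots,n-1\}$, and $\log$ is to base 2. Graphs are undirected and without loops. Classes of structures are closed under isomorphism.

2) A *built-in relation* is a sequence of relations of fixed arity, one on each $[n]$. A sentence with built-in relations defines a class if, for each $n$, it holds exactly in the members of the class with universe $[n]$. We treat $+,\times$ as ternary relations.

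3) Circuits have AND and OR gates of unbounded fan-in, and literals or constants as inputs. The size is the number of nodes, inputs included.

**0.4 Definition.** 1) A *kind* is a sequence $K=\langle K_n:n\ge1\rangle$, where $K_n$ is a nonempty set of relations on $[n]$, closed under permutations of $[n]$. The arity does not depend on $n$. Let $h_K(n)=\log|K_n|$.

2) An *$\exists^k_K$-sentence* has the form $(\exists R_1\in K)\cdots(\exists R_k\in K)\varphi$ with $\varphi$ first order.

We use the following standard facts; see [Im99], [DLM07], [HAB02].

**0.5 Fact.** 1) A first order sentence with built-in relations is computed on $[n]$ by circuits of bounded depth and size $n^{O(1)}$.

2) On $[n]$, the pair $+,\times$ and the pair $<,\mathrm{BIT}$ are first order definable from each other. Here $\mathrm{BIT}(x,i)$ says that the $i$-th binary digit of $x$ is 1.

3) With $+,\times$, first order logic can do arithmetic on numbers below $n^{O(1)}$, coded by tuples. It can add $O(\log n)$ such numbers, and can count a definable set with $O(\log n)$ elements.

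## §1 Sensitive blocks

Our aim is the estimate 1.6.

**1.1 Convention.** Fix positive integers $d,C$. Let $P$ be a set of $p$ *cells*, where $p$ is large compared with all constants. We identify $\{0,1\}^P$ with the family of subsets of $P$. Let $\mathcal G$ be a set of at most $p^C$ Boolean functions on it, each with a circuit of depth $\le d$ and size $\le p^C$.

**1.2 Definition.** Let $g$ be a Boolean function and $X\subseteq P$.

1) For $U\subseteq P$ let $g^U(X)=g(X\triangle U)$.
2) $T\subseteq P$ is a *sensitive block* of $g$ at $X$ if $g(X\triangle T)\ne g(X)$.
3) $A\subseteq P$ is *full* for $g$ at $X$ if the function $T\mapsto g(X\triangle T)$, for $T\subseteq A$, depends on every cell of $A$.
4) $A$ is *$v$-tiled* at $X$ if it is a disjoint union of sets, called tiles, each having between $v$ and $2v$ cells and each full at $X$ for some member of $\mathcal G$.

We quote one form of the switching lemma; see [Ro19], [HMS23].

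**1.3 Fact.** For each $d'$ there is $c$ such that the following holds. Let $F$ have a circuit of depth $\le d'$ and size $\le s$, where $s\ge2$. Independently for each variable, leave it free with probability $\eta$, and otherwise give it a uniformly random value. Then for every integer $j\ge0$, the restricted function has decision tree depth $\ge j$ with probability at most $(\eta c(\log s)^{d'})^j$.

**1.4 Lemma.** *Fix $u\ge1$. There is $\beta=(\log p)^{O(1)}$ such that for every integer $a\ge1$, all but a fraction $p^{-a}$ of the sets $X$ satisfy:*

> $\otimes$ *There are a set $H$ with $|H|\le a\beta$, and sets $Y(g,U)$ with $|Y(g,U)|\le\beta$ for $g\in\mathcal G$ and $|U|\le u$, such that every sensitive block of $g^U$ at $X$ with at most $u$ cells meets $H\cup Y(g,U)$.*

*Proof.* Call a block small if it has at most $u$ cells. Let $\mathcal G^*$ consist of the functions $g^U$ with $g\in\mathcal G$, $|U|\le u$, and their negations. Then $|\mathcal G^*|\le p^{C_1}$, where $C_1=C+2u+1$.

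Any conjunction $F$ of members of $\mathcal G^*$ has depth $\le d+1$ and size $p^{O(1)}$. So there is $\eta\le1/2$, with $1/\eta=(\log p)^{O(1)}$, for which the bound in 1.3 is at most $2^{-j}$ for all these $F$. We claim:

> $(*)$ If $\mu=b\eta^u\ge8$, then $F$ has $b$ disjoint small sensitive blocks at no more than a fraction $2^{1-\mu/2}$ of the sets $X$.

[Why? Choose $X$ uniformly. Independently choose $\Gamma\subseteq P$, taking each cell with probability $\eta$. Fixing the cells outside $\Gamma$ as in $X$ gives the restriction of 1.3.

Suppose $F$ has $b$ such blocks at $X$. The number of them included in $\Gamma$ dominates a binomial variable with mean $\mu$. By Chebyshev's inequality it is $\ge\mu/2$ with probability $\ge1/2$. A decision tree, on the input $X$, must query a cell in each of these blocks. Now apply 1.3.]

Let $\beta_0=\lceil8(C_1+2)\eta^{-u}\log p\rceil$. For $b=a\beta_0$ the fraction in $(*)$ is at most $p^{-(C_1+1)a}$. There are at most $p^{C_1a}$ sequences of $a$ members of $\mathcal G^*$. So for all but a fraction $p^{-a}$ of the $X$, no conjunction of such a sequence has $a\beta_0$ disjoint small sensitive blocks at $X$. Fix such an $X$.

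Start with $H=\emptyset$. As long as some $g^U$ has $\beta_0$ disjoint small sensitive blocks at $X$ which avoid $H$, add these blocks to $H$. Suppose this could be done $a$ times. Negate the chosen functions where necessary so that they are true at $X$. Then all $a\beta_0$ blocks are sensitive for their conjunction, a contradiction.

So we stop with $|H|\le au\beta_0$. Let $Y(g,U)$ be the union of a maximal disjoint family of small sensitive blocks of $g^U$ at $X$ which avoid $H$. Then $\otimes$ holds with $\beta=u\beta_0$. $\square_{1.4}$

**1.5 Claim.** *Assume $\otimes$. Let $A$ be full for $g\in\mathcal G$ at $X$, with $|A|\le u$. If $A\cap H\subseteq U\subsetneq A$, then $A\setminus U$ meets $\bigcup_{U'\subseteq U}Y(g,U')$.*

*Proof.* By fullness, for some $U'\subseteq U$ the function $T\mapsto g^{U'}(X\triangle T)$ is not constant on the subsets of $A\setminus U$. So some $T\subseteq A\setminus U$ is a sensitive block of $g^{U'}$ at $X$. It avoids $H$, hence it meets $Y(g,U')$. $\square_{1.5}$

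**1.6 Lemma.** *Fix $0<\varepsilon<1$ and an integer $v\ge4C/\varepsilon$. If $p$ is large and $1\le a\le p^{1-\varepsilon}$, then for uniformly random $X$,*
$$\mathbf E\,\bigl|\{A:|A|=a,\ A\text{ is $v$-tiled at }X\}\bigr|\le(p/a)^a\,p^{-\varepsilon^2a/5}.$$

*Proof.* Apply 1.4 with $u=2v$. There are at most $(ep/a)^a$ sets of $a$ cells. So the exceptional $X$ contribute at most
$$(p/a)^a(e/p)^a.\tag{1}$$
Fix any other $X$, and let $z=\lceil\varepsilon a/2\rceil$.

*Case 1: sets with $|A\cap H|\ge z$.* We have $|H|/p\le\beta p^{-\varepsilon}$. So these sets form a fraction at most $\binom az(\beta p^{-\varepsilon})^z$ of all sets of $a$ cells. Their number is at most
$$(p/a)^a(2e\beta)^a\,p^{-\varepsilon^2a/2}.\tag{2}$$

*Case 2: tiled sets with $|A\cap H|<z$.* Here $|A\cap H|<\varepsilon a/2$. List $A$ tile by tile. In each tile list first the cells of $H$, and then the others one at a time using 1.5, with $U$ the part of the tile already listed. The list is determined by the following data:

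- for each place, whether it starts a tile and whether its cell is in $H$ (at most $4^a$ choices);
- for each tile, its function $g$ (at most $p^{Ca/v}\le p^{\varepsilon a/4}$ choices in all);
- the cells in $H$ (at most $p^{\varepsilon a/2}$ choices in all);
- the other cells (at most $2^u\beta$ choices each).

As $p/a\ge p^\varepsilon$, the number of these sets is at most
$$(2^{u+2}\beta)^ap^{3\varepsilon a/4}\le(p/a)^a(2^{u+2}\beta)^a\,p^{-\varepsilon a/4}.\tag{3}$$

Since $\beta=(\log p)^{O(1)}$, the sum of (1), (2) and (3) is as required for large $p$, uniformly in $a$. $\square_{1.6}$

## §2 Witnesses which cannot be shortened

The hard problem asks whether an affine code has a word all of whose letters lie in a given set. It is a list recovery problem; such problems are used for query lower bounds in [YZ22]. We need a sparse generating matrix, so that a witness can be checked in first order logic.

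Fix $0<\varepsilon<1$. Let $p$ be a large prime, let $6\le t\le p^{1-\varepsilon}$, and put
$$\ell=\lceil40\,t\ln p\rceil,\qquad\tau=\lfloor t/6\rfloor.$$
So $\ell\le p/3$. The cells are the elements of $\mathbb F_p$. Given $M\in\mathbb F_p^{\ell\times t}$ and $c\in\mathbb F_p^\ell$, let $Z(w)\subseteq\mathbb F_p$ be the set of entries of the vector $Mw+c$, for $w\in\mathbb F_p^t$. Call $B\subseteq\mathbb F_p$ *good* if $|Z(w)\setminus B|>\tau$ for every $w$.

**2.1 Claim.** *We can choose $M,c$ so that:*

- (a) *each row of $M$ has at most $36\ln p$ nonzero entries;*
- (b) *any $\tau$ rows of $M$ are linearly independent;*
- (c) *at least half of the sets $B\subseteq\mathbb F_p$ are good.*

*Proof.* Let $\theta=\min\{1,6\ln p/t\}$. Independently, let each entry of $M$ be uniform in $\mathbb F_p$ with probability $\theta$, and zero otherwise. By Chernoff's bound, (a) fails with probability at most $\ell(e/6)^{36\ln p}\le1/p$.

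Let $y\in\mathbb F_p^\ell$ have exactly $a$ nonzero entries, where $1\le a\le\tau$. Put $x=(1-\theta)^a$. A column of $M$ is orthogonal to $y$ with probability
$$x+(1-x)/p\le\max\{x,1/p\}^{1/2}.$$
Indeed, for $x\le1/p$ the left side is at most $2/p$. For $x>1/p$ we have $\sqrt x-x\ge\sqrt x(1-x)/2\ge(1-x)/p$. Hence
$$\Pr[y^{T}M=0]\le\max\{x^{t/2},p^{-t/2}\}\le p^{-3a}.$$
There are at most $(\ell p)^a\le p^{2a}$ such $y$. So (b) fails with probability at most $1/(p-1)$. Fix $M$ satisfying (a) and (b).

Choose $c$ and $B$ uniformly and independently, and fix $w$. The entries of $Mw+c$ are independent and uniform. Reveal them one by one, each together with its membership in $B$. Given the past, the next entry is new and outside $B$ with probability at least $(1-\ell/p)/2\ge1/3$. As $\tau\le\ell/6$, Hoeffding's inequality gives
$$\Pr[\,|Z(w)\setminus B|\le\tau\,]\le e^{-\ell/18}\le p^{-2t}.$$
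Summing over $w$, the set $B$ fails to be good with probability at most $p^{-t}$. So some $c$ satisfies (c). $\square_{2.1}$

For such $M,c$ define
$$f(X)=1\iff Z(w)\subseteq X\text{ for some }w\in\mathbb F_p^t.$$
A witness $w$ has about $t\log p$ bits.

**2.2 Theorem.** *For all $\varepsilon,d,C$ there are $p_0,t_0$ such that the following holds when $p\ge p_0$ and $t_0\le t\le p^{1-\varepsilon}$. If $f$ is the disjunction of $N$ circuits of depth $\le d$ and size $\le p^C$, then*
$$\log N\ge\frac{\varepsilon^2}{100}\,t\log p.$$

*Proof.* Let $D$ be one of the circuits, so $D\le f$. Replace each of its gates by a tree of gates of fan-in at most two. There are now at most $p^{3C}$ nodes. Each node computes a function which has a circuit of depth $\le d$ and size $\le p^C$. Let $\mathcal G$ be the set of these functions.

We use §1 with $3C$ in place of $C$. Let $v=\lceil12C/\varepsilon\rceil$ and $t_0=24v$. Then $\tau\ge4v$ and $\tau\ge t/7$. We first show:

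> $(*)$ If $B$ is good and $D(B\cup Z(w))=1$, then some $A\subseteq Z(w)\setminus B$ with $\tau/2\le|A|\le\tau$ is $v$-tiled at $B\cup A$.

Let $W=Z(w)\setminus B$. For $S\subseteq W$ and a node $g$, let $\operatorname{dep}_S(g)$ be the set of cells on which the function
$$T\mapsto g(B\cup S\cup T)\qquad(T\subseteq W\setminus S)$$
depends. For an input node this set has at most one cell. For a gate it is included in the union of the sets of its children.

Suppose $|S|\le\tau-2v$. Then $|\operatorname{dep}_S(D)|\ge v$. For
$$D(B\cup S\cup\operatorname{dep}_S(D))=D(B\cup W)=1,$$
while adding at most $\tau$ cells to the good set $B$ cannot make $f$ true. So there is a first node $g$, in a topological order, with $|\operatorname{dep}_S(g)|\ge v$. It is a gate, and therefore $|\operatorname{dep}_S(g)|\le2v$.

Put $S_0=\emptyset$. As long as $|S_i|\le\tau-2v$, choose such a node $g_i$ for $S_i$, and put
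$$A_i=\operatorname{dep}_{S_i}(g_i),\qquad S_{i+1}=S_i\cup A_i.$$
Let $A$ be the last $S_i$. Then $\tau/2\le\tau-2v<|A|\le\tau$. The cells added after $A_i$ lie outside $\operatorname{dep}_{S_i}(g_i)$. So for $T\subseteq A_i$,
$$g_i\bigl((B\cup A)\triangle T\bigr)=g_i\bigl(B\cup S_i\cup(A_i\setminus T)\bigr).$$
The right side depends on every cell of $A_i$. Thus $A_i$ is full for $g_i$ at $B\cup A$, and $(*)$ holds.

Now choose $B$ and $w$ uniformly and independently. Fix a set $A$ of $a\le\tau$ cells. By 2.1(b), any $a$ entries of $Mw+c$ are independent and uniform. Hence
$$\Pr[A\subseteq Z(w)]\le(\ell/p)^a.$$
In $(*)$ we have $B\cup A=B\triangle A$. For fixed $A$, the set $B\triangle A$ is uniform and independent of $w$. So by $(*)$ and 1.6,
$$\Pr[B\text{ is good and }D(B\cup Z(w))=1]\le\sum_{\tau/2\le a\le\tau}(\ell/a)^a\,p^{-\varepsilon^2a/5}.$$
In this range $a\ge t/14$, so $\ell/a=O(\log p)$. For large $p$ the sum is therefore at most
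$$\sum_{a\ge t/14}p^{-\varepsilon^2a/6}\le2p^{-\varepsilon^2t/84}.$$

One of the $N$ circuits always accepts $B\cup Z(w)$. So 2.1(c) gives $1/2\le2Np^{-\varepsilon^2t/84}$, and the theorem follows for large $p$. $\square_{2.2}$

Note that $d$ and $C$ affect only $p_0$ and $t_0$. We now put the theorem in logical form.

**2.3 Definition.** Fix $r\ge2$ and let $L=L(n)=\lfloor n/5\rfloor^r$. A *word* is a member of $\{0,1\}^L$; shorter strings are completed by zeros. We present a word as the structure $([n],+,\times,S)$. Here the $r$-ary relation $S$ holds of the base $n$ expansions of the places where the word has a 1.

**2.4 Conclusion.** *There is a first order sentence $V$ on words, and for each $0<\varepsilon<1$ there is $\delta>0$, with the following property. Let $n$ range over an infinite set, and let $m=m(n)$ satisfy $m/\log n\to\infty$ and $m\le n^{r-\varepsilon}$. Put*
$$Q_n=\{\sigma\in\{0,1\}^{\lfloor L/2\rfloor}:\ \sigma y\models V\text{ for some }y\in\{0,1\}^m\}.$$
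*Then for all $d,C$ and all large $n$, the set $Q_n$ is not a union of fewer than $2^{\delta m}$ sets computed by circuits of depth $\le d$ and size $\le n^C$.*

*Proof.* We write numbers in fields of $r\lceil\log n\rceil$ bits. The sentence $V$ reads from $\sigma$:

- numbers $p,t,\ell$;
- the table of a set $X\subseteq\mathbb F_p$;
- a vector $c$;
- the rows of a matrix $M$, each as a list of $36r\lceil\log n\rceil$ pairs (place, entry).

It reads $w_0,\dots,w_{t-1}$ from the first $t$ fields of the second half of the word. It says that $(Mw+c)_i\bmod p$ belongs to $X$ for every $i<\ell$. This is first order by 0.5. What it says on words not of this form is immaterial.

Choose a prime $p$ between $L/16$ and $L/8$, and let $t=\lfloor m/(r\lceil\log n\rceil)\rfloor$. Let $\varepsilon'=\varepsilon/(2r)$. Then $t\to\infty$, and for large $n$ we have
$$n\le p,\qquad t\le p^{1-\varepsilon'},\qquad t\log p\ge m/2.$$
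Take $M,c$ from 2.1. They occupy $O(\ell\log^2n)=o(L)$ bits, so all the data fit into $\sigma$. Fixing every bit of $\sigma$ except the table of $X$ turns membership in $Q_n$ into $f$. Apply 2.2, and let $\delta=\varepsilon'^2/200$. $\square_{2.4}$

## §3 The hierarchy on graphs

We keep $r\ge2$. By an *$r$-structure* we mean a graph if $r=2$. If $r\ge3$ we mean a structure with two ternary relations and one $r$-ary relation. The coding below must keep the universe fixed, because a larger universe would give each quantifier more bits.

**3.1 Claim.** *For large $n$, each word $\sigma$ has a code $G(\sigma)$, which is an $r$-structure on $[n]$, such that:*

- (a) *$G(\sigma)$ is first order definable in $([n],+,\times,S)$;*
- (b) *$+,\times,S$ are first order definable in $G(\sigma)$, without parameters or built-in relations.*

*The formulas do not depend on $n$ or $\sigma$.*

*Proof.* For $r\ge3$ take the word structure itself. So let $r=2$.

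Let $q=\lfloor(n-8)/4\rfloor$ and $\kappa=n-4q\in\{8,9,10,11\}$. For large $n$ we have $q^2\ge\max\{L,n\}$. Write $(j,i)$ for the vertex $jq+i$, where $i<q$. For $j<4$ let $V_j=\{(j,i):i<q\}$. For $i<\kappa$ let $y_i=(4,i)$. The edges are as follows:

- each $V_j$ is a clique;
- for $j<3$, the vertex $(j,i)$ is joined to $(j+1,i')$ iff $i\le i'$;
- $(0,i)$ is joined to $(2,i')$ iff $\mathrm{BIT}(i,i')$;
- $(0,i)$ is joined to $(3,i')$ iff $iq+i'<L$ and $\sigma$ has a 1 at place $iq+i'$;
- $y_0,\dots,y_{\kappa-1}$ is a path, and $y_{\kappa-7+2j}$ is joined to all of $V_j$, for $j<4$.

Clause (a) is clear. For (b), note that $y_0$ is the only vertex of degree 1. If $y_i$ has degree at most 2, then $y_{i+1}$ is its only neighbour other than $y_{i-1}$. Otherwise $y_{i+1}$, if it exists, is its only neighbour of degree 2 other than $y_{i-1}$. So each $y_i$ is definable, and hence so is each $V_j$.

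The order on $V_j$ is given by inclusion of neighbourhoods in $V_{j+1}$ or $V_{j-1}$. For $j<3$, the vertex $(j+1,i)$ is the least neighbour of $(j,i)$ in $V_{j+1}$. Thus we have $<$ and $\mathrm{BIT}$ on $V_0=[q]$. By 0.5 we have arithmetic on numbers below $q^2$, coded by pairs. The map sending a vertex to its pair $(j,i)$ is definable. This gives $+,\times$ on $[n]$, and $S$ is read from the edges between $V_0$ and $V_3$. $\square_{3.1}$

**3.2 Claim.** *Let $\psi$ be an $\exists_K^k$-sentence on words.*

1) *There is an $\exists^k_K$-sentence $\psi^*$ on $r$-structures, without built-in relations, such that for large $n$ we have $G(\sigma)\models\psi^*$ iff $\sigma\models\psi$.*
2) *If $\psi$ uses further built-in relations, the same holds with a sentence $\psi^*$ which uses built-in relations and is invariant under isomorphism.*

*Proof.* 1) Substitute the formulas of 3.1(b).

2) Let $\psi^*$ first say that the formulas of 3.1(b) define a copy of $([n],+,\times)$. This is first order, by the recursion equations.

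The isomorphism $\iota$ from this copy to the built-in arithmetic is then definable. On the first $\lceil\log n\rceil$ elements of the copy it is found by counting predecessors, using 0.5(3). Any other element is sent to the number with the same binary digits.

Now proceed as in 1), and replace each further built-in relation by its preimage under $\iota$. As $K_n$ is closed under permutations, the resulting sentence says that the decoded word satisfies $\psi$. So it is invariant. $\square_{3.2}$

**3.3 Definition.** 1) $K$ is *readable* if there are $b(n)=\Omega(h_K(n))$ and maps $\rho$ from $K_n$ onto $\{0,1\}^{b(n)}$, for all large $n$, such that $b$ and the bits of $\rho(R)$ are defined by fixed first order formulas with $+,\times$.

2) $K$ is *weakly readable* on an infinite set $I\subseteq\mathbb N$ if this holds for $n\in I$, with arbitrary built-in relations.

**3.4 Theorem.** *Let $r\ge2$ and $0<\varepsilon<1$. Assume $h_K(n)/\log n\to\infty$ and $h_K(n)\le n^{r-\varepsilon}$ for large $n$.*

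1) *If $K$ is readable, then for each $k\ge0$ some $\exists_K^{k+1}$-sentence without built-in relations is not equivalent on $r$-structures to any $\exists^k_K$-sentence with built-in $+,\times$.*
2) *If $K$ is weakly readable on $I$, then for each $k\ge0$ some class of $r$-structures is defined by an $\exists_K^{k+1}$-sentence with built-in relations, but by no $\exists_K^k$-sentence with built-in relations. Here the assumptions on $h_K$ are needed only on $I$.*
3) *If $K$ is readable, there is an integer $c$ such that for each $k\ge1$ some $\exists_K^{ck}$-sentence without built-in relations is not equivalent on $r$-structures to any $\exists^k_K$-sentence with arbitrary built-in relations.*

*Proof.* Take $\delta$ from 2.4 for $\varepsilon/2$. Choose an integer $c$ with $c\,\delta\, b(n)>h_K(n)$ for large $n$. Let
$$J=c\max\{k,1\},\qquad m=Jb(n).$$
Since $b\le h_K$, we have $m\le n^{r-\varepsilon/2}$ for large $n$. Let $Q_n$ be as in 2.4. Then:

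> $\oplus$ No $\exists_K^k$-sentence on words, with any built-in relations, holds of exactly the members of $Q_n$ among the strings of length $\lfloor L/2\rfloor$, for all large $n$.

[Why? Each choice of $R_1,\dots,R_k$ gives, by 0.5(1), a circuit of bounded depth and polynomial size. The number of choices is $2^{kh_K(n)}<2^{\delta m}$. Apply 2.4.]

1) Suppose the assertion fails for $k$. Then:

> $(**)$ Every $\exists_K^{k+1}$-sentence $\psi$ on words is equivalent, for large $n$, to an $\exists_K^k$-sentence on words.

Indeed, pass to $\psi^*$ by 3.2(1), replace it by an equivalent $\exists_K^k$-sentence with $+,\times$, and substitute the formulas of 3.1(a).

By downward induction on $j\le J$ we find $\exists_K^k$-sentences $\psi_j$ such that, for large $n$,
$$\sigma\in Q_n\iff\sigma y_1\cdots y_j\models\psi_j\ \text{ for some }y_1,\dots,y_j\in\{0,1\}^{b(n)}.$$
For $j=J$ take $V$, with dummy quantifiers.

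Given $\psi_j$ with $j\ge1$, add one quantifier $\exists R\in K$. Whenever $\psi_j$ asks for a bit at a place belonging to $y_j$, use the corresponding bit of $\rho(R)$ instead. As $\rho$ is onto, the new sentence holds of $\sigma y_1\cdots y_{j-1}$ iff $\sigma y_1\cdots y_j\models\psi_j$ for some $y_j$. It is an $\exists_K^{k+1}$-sentence, so $(**)$ turns it into the required $\psi_{j-1}$.

There are only $J$ steps, and $\psi_0$ contradicts $\oplus$.

2) Repeat the proof of 1) for $n\in I$. Allow built-in relations in all the sentences, and use 3.2(2).

3) Reading each of $y_1,\dots,y_J$ from its own relation gives an $\exists_K^J$-sentence $\psi$ for $Q_n$. By 3.1(a) and $\oplus$, the sentence $\psi^*$ is as required. $\square_{3.4}$

**3.5 Claim.** *The following kinds are readable: $s$-ary relations and $s$-ary functions (for fixed $s\ge1$), permutations, linear orders, and equivalence relations.*

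*Proof.* For relations, read the table. For functions, read the last $\lfloor\log n\rfloor$ binary digits of each value. The other three kinds have $h_K\le n\log n$. So it suffices to read $\Omega(n)$ arbitrary numbers from a range of size $\Omega(n)$.

For a permutation $\pi$, read $\pi(2x)+\pi(2x+1)\bmod n$ for $x<\lfloor n/5\rfloor$. We can prescribe these sums one after another. To obtain the sum $y$, we need $z$ such that $z$ and $y-z\bmod n$ are distinct and not yet used. At most $4n/5+2<n$ values of $z$ are excluded.

For the last two kinds, call the numbers below $n/2$ low. For each other $x$, read its nearest low predecessor in the order, or the least member of its equivalence class. (Read 0 if this does not give a low number.) Every map from the other numbers to the low ones arises in this way. $\square_{3.5}$

*Proof of 0.1.* Use 3.5 and 3.4(1),(2) with $r=2$ and $\varepsilon=1/2$. The order is definable from $+$. $\square_{0.1}$

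**3.6 Remark.** In the same way, the hierarchies for $s$-ary relations and for $s$-ary functions are strict over one fixed vocabulary of arity $s+1$.

## §4 The quantifiers $\exists_R$

Let $K_n$ be the set of copies of $R=R_n$ on $[n]$, and write $h=h_K(n)\le n\log n$. Let $\nu$ be the arity of $R$. We may assume $\nu\ge2$, replacing a set by its diagonal. Constants in this section depend only on $\nu$.

**4.1 Definition.** 1) For $a\notin A\subseteq[n]$, the *type* of $a$ over $A$ is the set of formulas $R(t_1,\dots,t_\nu)$ satisfied by $x=a$, where each $t_i$ is $x$ or a member of $A$.

2) Let $n'=n-|A|$, and let $s_1,s_2,\dots$ be the sizes of the classes into which the types over $A$ divide $[n]\setminus A$. Put
$$\operatorname{En}(A)=\sum_is_i\log(n'/s_i).$$

3) Let $\lambda$ be the largest number of such classes, over all $A$.

The number $\lambda$, and the maximality argument in the next proof, come from Shelah [Sh00, §3].

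**4.2 Claim.** *There is $A$ with $|A|\le\nu^2\lambda$ and $h\le2\nu^2\lambda\log n+\operatorname{En}(A)$.*

*Proof.* For disjoint sets $A_1,\dots,A_\nu$ with union $A$, let $\Phi$ be the sum over $i$ of the number of types over $A\setminus A_i$ realized in $A_i$. Then $\Phi\le\nu\lambda$. Adding elements to the $A_i$ decreases no summand. Among the choices with $|A|\le\nu\Phi$, take one with $\Phi$ maximal. We claim:

> $(*)$ If $a,b\notin A$ have the same type over $A$, then replacing $a$ by $b$ throughout a tuple not containing $b$ does not change membership in $R$.

[Why? Suppose it does. The tuple has at most $\nu-1$ entries other than $a$, so they avoid some $A_i$. Add those outside $A$ to some $A_j$ with $j\neq i$, and call the new union $A'$. By maximality, $\Phi$ has not grown. So members of $A_i$ with equal types over $A\setminus A_i$ still have equal types over $A'\setminus A_i$.

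But $a,b$ have equal types over the first set and different types over the second. So the new type of one of them is not realized in $A_i$. Add that element to $A_i$. Now $\Phi$ has grown and at most $\nu$ elements were added in all, a contradiction.]

Let $a,b$ lie in a class with more than $\nu$ elements. Then exchanging them is an automorphism of $R$. For a tuple containing just one of them this is $(*)$. For a tuple containing both, pick $c$ in the class outside the tuple, and replace $a$ by $c$, then $b$ by $a$, then $c$ by $b$.

There are at most $\lambda$ classes with $\le\nu$ elements. Hence
$$|K_n|\le n^{|A|}\,(\nu!)^\lambda\,\frac{n'!}{\prod_is_i!}\le n^{\nu^2\lambda}(\nu!)^\lambda\,2^{\operatorname{En}(A)}.\qquad\square_{4.2}$$

From now on $n$ ranges over an infinite set $I$ on which $h/\log n\to\infty$.

**4.3 Claim.** *There is $A$ with $|A|\le n/2$ and $\operatorname{En}(A)=\Omega(h)$.*

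*Proof.* If $2\nu^2\lambda\log n\le h/2$, take $A$ from 4.2. Then $|A|\le n/4$ and $\operatorname{En}(A)\ge h/2$.

Otherwise let $\lambda'=\min\{\lambda,\lfloor n/(2\nu)\rfloor\}=\Omega(h/\log n)$. Take $\lambda'$ elements with distinct types over some set. They are already separated by at most $\lambda'-1$ formulas. Let $A$ be the set of parameters of these formulas, so $|A|\le n/2$. Every class over $A$ except a largest one has $1\le s_i\le n'/2$, and so contributes at least $\log n'$. Hence $\operatorname{En}(A)\ge(\lambda'-1)\log n'=\Omega(h)$. $\square_{4.3}$

**4.4 Lemma.** *$K$ is weakly readable on $I$.*

*Proof.* Take $A$ from 4.3, and let $A$ and $R$ be built in. We use the copies $\pi R$, where $\pi$ fixes $A$ pointwise. The type of $x\notin A$ over $A$ in $\pi R$ is the type of $\pi^{-1}x$ in $R$. So by comparing types in the two relations, as in [Sh00, §3], a first order formula finds the class of $\pi^{-1}x$. Call this class the *label* of $x$. Every labelling of $[n]\setminus A$ with the given class sizes comes from some $\pi$. It remains to read $\Omega(\operatorname{En}(A))$ arbitrary bits from a labelling.

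Merge the classes with fewer than 128 elements into groups of between 128 and 255 elements. Fewer than 128 elements are left over, and they are put aside. Let $s_1\ge s_2\ge\cdots\ge128$ now be the class sizes. For large $n$, merging loses at most a factor 2, and the leftover contributed $O(\log n)$. So
$$\sum_is_i\log(n'/s_i)\ge\operatorname{En}(A)/3.$$

The function $\phi(s)=s\log(4n'/s)$ is increasing on $(0,n']$, and $\phi(s)\ge2s$ there. Therefore
$$s_1\log(n'/s_1)\le2(n'-s_1)\le\sum_{i\ge2}\phi(s_i)+256,\qquad\sum_{i\ge2}\phi(s_i)\le2\sum_{i\text{ even}}\phi(s_i).$$
Hence $\sum_{i\text{ even}}\phi(s_i)=\Omega(\operatorname{En}(A))$. We read only the classes with even index. Together they have at most $n'/2$ elements.

Fix a region of $Q$ places in $[n]\setminus A$, numbered from 0, where $Q$ is the power of two with $n'/4<Q\le n'/2$. For even $i$ let $m_i$ be the least power of two with $m_i\ge16n'/s_i$. Then $16\le m_i<32n'/s_i<Q$. Cut the region into consecutive intervals of length $m_i$. In each interval we give the label $i$ to exactly two places, and we read the sum of their numbers modulo $m_i$. This uses the label $i$ only $2Q/m_i\le s_i$ times.

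All these sums can be prescribed. Treat $i=2,4,\dots$ in turn. For an earlier index $j$, the number $m_j$ divides $m_i$. So the earlier labels occupy a fraction
$$\sum_j2/m_j\le\sum_js_j/(8n')\le1/16$$
of each interval of length $m_i$. Given the required sum, at most $m_i/8+2<m_i$ choices of the first place are excluded.

Finally fill the rest of the region with labels which are not read. These have total multiplicity at least $n'/2\ge Q$. Put all remaining labels outside the region.

The intervals and the digits of the sums are described by built-in relations, so the reading is first order. The number of bits read is
$$\sum_{i\text{ even}}\frac Q{m_i}\log m_i\ge\frac1{128}\sum_{i\text{ even}}\phi(s_i)=\Omega(h).\qquad\square_{4.4}$$

*Proof of 0.2.* 1) Index the copies by tuples of fixed length, using one built-in relation. Then $\exists_R$ becomes a block of first order quantifiers.

2) Choose an infinite $I$ on which $h/\log n\to\infty$. Apply 4.4 and 3.4(2), with $r=2$ and $\varepsilon=1/2$. $\square_{0.2}$

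**4.5 Discussion.** The sentences in 3.4(3) are explicit. Those separating consecutive levels come from an argument by contradiction. We do not know whether the sentence with $k+1$ quantifiers in 0.1(2) can be taken without built-in relations.

The lower bound needs the input to be polynomially longer than the guess. So it says nothing about spectra, and it leaves open Fagin's question on the number of arbitrary binary relations over graphs.
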